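# Defect Walls and Glass Correlations in the Two-Dimensional Gauge Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The glass correlation function of the two-dimensional XY gauge glass is proved, at every nonzero temperature, to be bounded by the mean-square interaction free energy of two defect walls. The bound loses only an arbitrarily small power of the distance, and its remainder decays faster than any power. If the wall interaction scales with stiffness exponent $\theta$, this gives $\eta\ge-2\theta$, so that algebraic glass order with a small exponent cannot coexist with soft walls. The decay of the wall interaction is not itself proved, and $T_c=0$ remains open.

---

The XY gauge glass is the standard lattice model of the vortex glass in disordered superconductors [1]. Whether it freezes at a nonzero temperature in two dimensions has long been disputed. The energy of a defect wall falls with the system size as $L^\theta$ [2], with $\theta\approx-0.36$ [3]. Equilibrium simulations down to $T=0.13$ give $\theta=-0.39\pm0.03$ and favor $T_c=0$ [4]. Choi and Park [5], however, reported a transition at $T_c=0.22\pm0.02$, with glass correlations decaying as $r^{-\eta}$, where $\eta=0.30$ at $T_c$ and $\eta=0.27$ at $T=0.15$. They argued that a negative $\theta$ rules out only long-range order, since it might reflect spin waves that leave algebraic order intact. Other simulations have also been read as showing a transition [6].

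The published rigorous results do not decide whether this reconciliation is possible. The glass order parameter vanishes at $T>0$ [7]. The complex rotations of McBryan and Spencer [8] give $\eta\ge T/\pi$, which is only $0.05$ at $T=0.15$. The recent proofs of exponential decay in planar $O(n)$ models require $n>2$ [9]. We know of no theorem that converts the decay of defect energies into a decay rate for the glass correlation.

In this work we prove such a theorem, valid at all temperatures and without any assumption on the Gibbs states. Two earlier ideas enter. The first is that the expansion of a spin correlation in the disorder contains only terms connecting the two spins, which Chatterjee used for the Edwards-Anderson model [10]. The second is that an unknown path in the plane can be detected by a quadratic statistic combining many scales [11]. The new step is to show that weakly interacting walls make the Gibbs measure too smooth, as a function of the disorder, to support those terms.

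We take the model on an $L\times L$ torus with unit coupling,
$$
H_A(\phi)=-\sum_e\cos\big((d\phi)_e-A_e\big). \tag{1}
$$
Each bond $e=(i,i')$ has a fixed orientation, $(d\phi)_e=\phi_i-\phi_{i'}$, and the $A_e$ are independent and uniform on $[0,2\pi)$. We write $\beta=1/T$, $F(A)=-\ln\int e^{-\beta H_A}\,\mathrm{d}\phi$, and $u\cdot v=\sum_eu_ev_e$. Distances are measured in the maximum norm. With $\langle\cdots\rangle$ and $[\cdots]$ the thermal and disorder averages, the glass correlation function and susceptibility are
$$
G(x)=\big[|f|^2\big],\qquad f(A)=\big\langle e^{i(\phi_0-\phi_x)}\big\rangle,\qquad \chi_G=\sum_xG(x). \tag{2}
$$

Let $1_k$ be the indicator of the square $|i|\le k$. The $8k+4$ bonds on which $d1_k\ne0$ form the *ring* of radius $k$. A *wall* $s$ is the restriction of $d1_k$ to a set of consecutive bonds of the ring, and twisting it by $\alpha$ means $A\to A+\alpha s$. The mean-square interaction of two walls is
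$$
D(s,s')=\Big[\big(F(A+\alpha s+\alpha's')-F(A+\alpha s)-F(A+\alpha's')+F(A)\big)^2\Big], \tag{3}
$$
where the average includes independent uniform angles $\alpha,\alpha'$. This extends the usual defect-wall free energy to walls with ends. Indeed, for two parallel walls winding around the torus, the same expression equals $2[(F(A+\alpha s)-F(A))^2]$, by Eq. (6) below. Let $D(r,R)$ be the largest value of (3) among walls whose radii are at most $R/2$ and differ by at least $r$, or zero if there are none.

Our result is the following. *For every $T>0$ and $0<\epsilon<1$ there are constants $C,c>0$ such that, for all $L$ and all $x$ with $R=|x|\ge3$,*
$$
G(x)\le C\,R^{\epsilon}\,D(R^{1-\epsilon},R)+C\,R^{-c\ln\ln R}. \tag{4}
$$

In the proof, $C$ and $c$ denote positive constants that depend only on $T$ and $\epsilon$. Since $G\le1$, we may assume that $R$ is large. All constructions take place in the square $|i|\le3R/4$, regarded as part of $\mathbb Z^2$.

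We begin with the Fourier series $f=\sum_n\hat f(n)e^{in\cdot A}$ and $F=\sum_n\hat F(n)e^{in\cdot A}$, where $n$ assigns an integer to each bond. For any real site function $\psi$, a change of variables gives $F(A+d\psi)=F(A)$ and $f(A+d\psi)=e^{i(\psi_0-\psi_x)}f(A)$. Hence
$$
\hat F(n)\ne0\ \Rightarrow\ n\cdot d\psi=0,\qquad\quad
\hat f(n)\ne0\ \Rightarrow\ n\cdot d\psi=\psi_0-\psi_x. \tag{5}
$$
Taking $\psi=1_k$ shows that every mode of $f$ carries unit flux through every ring of radius $k\le R/2$. Parseval's identity turns Eq. (3) into
$$
D(s,s')=4\sum_{n:\ n\cdot s\ne0,\ n\cdot s'\ne0}|\hat F(n)|^2. \tag{6}
$$

We next select a family of walls. Put
$$
K=\Big\lfloor\frac{\epsilon}{12}\log_2R\Big\rfloor,\qquad N=2^{4K},\qquad r_g=4^{-g}R,\qquad \rho_g=\lfloor r_g/N\rfloor,
$$
for $g=1,\dots,K$. Annulus $g$ consists of the $N$ rings with radii $\lceil r_g\rceil,\ \lceil r_g\rceil+\rho_g,\ \dots,\ \lceil r_g\rceil+(N-1)\rho_g$, all lying between $r_g$ and $2r_g$. The radii of any two of the $KN$ rings differ by at least $2^{-6K-1}R\ge R^{1-\epsilon}$.

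For each level $j=1,\dots,K$, cut each ring of annulus $g$ into walls having between $\ell$ and $2\ell-1$ bonds, where $\ell=\lfloor2^{-j-2}r_g\rfloor$. A ring carries at most $C2^j$ walls of level $j$, and at most $m=C2^K$ walls in all. The total number of walls is $M\le KNm$. Denote the set of walls in annulus $g$ by $\mathcal S_g$.

For a mode of $f$, the integers $n\cdot s$ on a given ring and level add up to one, so at least one of them is nonzero. Therefore
$$
\sum_{s\in\mathcal S_g}(n\cdot s)^2\ge KN\qquad\text{whenever }\hat f(n)\ne0. \tag{7}
$$

Each wall is now spread out, by a gauge transformation, into the field of a vortex pair. Let $s$ lie on the ring of radius $k$ and have scale $\ell$. Let $S$ be the set of outer end points of its bonds, and $S'$ that of the remaining bonds of the ring. These sets are disjoint. With $p(i)$ and $q(i)$ the distances from $i$ to $S$ and $S'$, define
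$$
\psi_s(i)=\Big(1-\frac p\ell\Big)_+\frac{q}{p+q}\quad(|i|>k),\qquad\psi_s(i)=0\quad(|i|\le k),\qquad a_s=s+d\psi_s .
$$
The function $\psi_s$ vanishes at $0$ and $x$, so Eq. (5) gives $n\cdot a_s=n\cdot s$ for all modes of $f$ and $F$. For $s\in\mathcal S_g$, the field $a_s$ is supported in $r_g\le|i|\le3r_g$. Fields from different annuli thus have disjoint supports.

By construction $a_s$ vanishes on the ring and inside it. Across an outside bond, the two factors in $\psi_s$ change by at most $1/\ell$ and $1/(p+q)$. A site of $S$ and a site of $S'$ are joined, along the square $|i|=k+1$, by an arc at most twice as long as their distance. This arc contains one of the two extreme sites of $S$, so $i$ lies within $3(p+q)$ of an extreme site. Consequently
$$
|a_s(e)|\le C\sum_z\frac{\mathbf 1\{|e-z|\le3\ell\}}{1+|e-z|}, \tag{8}
$$
where $z$ runs over the two extreme sites and $|e-z|$ is measured from the nearer end of $e$. In particular, $|a_s(e)|\le C$ and $a_s\cdot a_s\le C\ln R$.

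The overlap matrix $Q_{ss'}=a_s\cdot a_{s'}$ is block diagonal, with one block $Q_g$ per annulus. We claim that
$$
\operatorname{tr}Q_g^2\le CN^2K. \tag{9}
$$
To see this, take extreme sites $z,z'$ at distance $\delta$, belonging to walls of levels $j\le j'$ and scales $\ell\ge\ell'$. Multiply the corresponding terms of Eq. (8) and sum over $e$. The result is always at most $C\ln R$, is at most $C\ln(1+\ell'/\delta)$ for $\delta\ge1$, and vanishes for $\delta>7\ell$.

Now fix $z$ and $j'$. At most $2t/\rho_g$ other rings have extreme sites within distance $t$ of $z$. Each has at most $C(1+t/\ell')$ such sites of level $j'$. Grouping them according to $t/2<\delta\le t$, with $t\le14\ell$ a power of two, we bound the sum of their squared overlaps with $z$ by
$$
C\sum_t\frac t{\rho_g}\Big(1+\frac t{\ell'}\Big)\ln^2\Big(1+\frac{2\ell'}t\Big)
\le C\frac{\ell'}{\rho_g}(1+j'-j)\le CN2^{-j'}(1+j'-j).
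$$
The annulus has at most $CN2^j$ walls of level $j$. Pairs on different rings therefore contribute at most
$$
CN^2\sum_{j\le j'}2^{j-j'}(1+j'-j)\le CN^2K
$$
to the trace. Pairs on a common ring contribute at most $CNm^2\ln^2R\le CN^2$, which proves Eq. (9).

The comparison of Eqs. (7) and (9) is the heart of the argument. All $K$ levels add to the first, whereas their overlaps add only in quadrature in the second.

We also need the response to a single twist. The function $\Phi(t)=F(A+ts)=F(A+ta_s)$ has period $2\pi$. Choose $b=C\ln R$ with $b\ge1+\beta\,a_s\cdot a_s$ for all $s$, and write $\partial_s$ for the derivative along $a_s$. With $X_s=\beta\sum_ea_s(e)\sin(d\phi-A)_e$, we have
$$
\partial_s\partial_{s'}F=\beta\langle\partial_s\partial_{s'}H_A\rangle-\big(\langle X_sX_{s'}\rangle-\langle X_s\rangle\langle X_{s'}\rangle\big), \tag{10}
$$
and the first term is at most $b$ in absolute value. Thus $\Phi''\le b$, and expansion about a minimum shows that $\Phi$ varies by at most $\pi^2b/2$.

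For complex $|t|\le1$, Taylor's formula gives
$$
\beta(H_A-H_{A+ta_s})=tX_s+O(b|t|^2),
$$
uniformly in $\phi$. Setting $t=\pm1$ yields $\langle e^{|X_s|}\rangle\le e^{Cb}$. Jensen's inequality then gives
$$
\Big|\big\langle e^{\beta(H_A-H_{A+ta_s})}\big\rangle-1\Big|\le e^{Cb|t|^2}\big\langle e^{|X_s|}\big\rangle^{|t|}-1\le\tfrac12\qquad(|t|\le c/b).
$$
This holds for every $A$. Hence $\Phi$ is analytic in the strip $|\operatorname{Im}t|\le c/b$, and $|\Phi(t)-\Phi(t_0)|\le1$ whenever $t_0$ is real and $|t-t_0|\le c/b$.

Cauchy's estimate now gives $|\Phi''|\le Cb^2$ on the real axis. By Eq. (10), the thermal variance of $X_s$ is at most $Cb^2$, and the Schwarz inequality gives
$$
|\partial_s\partial_{s'}F|\le B\equiv C\ln^2R. \tag{11}
$$
Shifting the contour shows that the $k$th Fourier coefficient of $\Phi$ is at most $Cb\,e^{-c|k|/b}$ for $k\ne0$. Its mean square over $A$ equals $\sum_{n\cdot s=k}|\hat F(n)|^2$, so
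$$
\sum_{n:\ |n\cdot s|>\ln^3R}(n\cdot s)^2|\hat F(n)|^2\le Ce^{-c\ln^2R}. \tag{12}
$$

We now separate the interaction between rings from the rest of the free energy. Say that a mode $n$ *meets* a ring if $n\cdot s\ne0$ for some selected wall on that ring. Write
$$
F=F_0+\sum_\gamma F_\gamma+\Omega, \tag{13}
$$
where $F_0$ collects the modes that meet no ring, $F_\gamma$ those that meet only the ring $\gamma$, and $\Omega$ those that meet at least two. The sum $F_0+F_\gamma$ is the average of $F$ over independent uniform twists of all walls on the other rings. Since $\partial_sF_0=0$, each $F_\gamma$ inherits the bound (11).

For any mode of $\Omega$ and any wall $s$, there is a wall $s'$ on a different ring with $n\cdot s'\ne0$. Equations (6) and (12) therefore give
$$
\sum_s\big[(\partial_s\Omega)^2\big]\le M^2(\ln R)^6\,D(R^{1-\epsilon},R)+CMe^{-c\ln^2R}. \tag{14}
$$

The correlation is probed by adding noise to the walls. Let $P_g$ average a function of $A$ over the shift $A\to A+\sum_{s\in\mathcal S_g}\xi_sa_s$, where the $\xi_s$ are independent centered Gaussians of variance $2\tau$, and
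$$
\tau=\frac{\ln(2K)}{KN}.
$$
This operator multiplies the mode $n$ by $\exp\{-\tau\sum_{s\in\mathcal S_g}(n\cdot a_s)^2\}$. By Eq. (7), the factor is at most $1/(2K)$ for every mode of $f$. Hence the function
$$
u=\prod_{g=1}^K(1-P_g)\,f
$$
is obtained by multiplying each $\hat f(n)$ by a number between $(1-1/(2K))^K\ge1/2$ and $1$. With $G=G(x)$, it follows that
$$
[f\bar u]\ge G/2,\qquad\big[|u|^2\big]\le G,\qquad|u|\le2^K. \tag{15}
$$

To bound $[f\bar u]$ from above, we move the operators $1-P_g$ onto the Gibbs weight. Let $A^0$ be uniform. Let $y\in\mathbb R^M$ be an independent centered Gaussian vector with inverse covariance
$$
\Pi=\beta Q+(1+mB)I.
$$
Put $A=A^0+\sum_sy_sa_s$, and draw $\phi$ from the Gibbs measure of $H_A$. Call the joint law of $(A^0,y,\phi)$ $\mathsf P$, with expectation $\mathsf E$. Under this law $A$ is still uniform.

Given $A^0$ and $\phi$, the density of $y$ is
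$$
\nu\propto e^{-W+\Omega(A)},\qquad W(y)=\tfrac12y^{\mathsf T}\Pi y+\beta H_A(\phi)-\sum_\gamma F_\gamma(A), \tag{16}
$$
since $F_0(A)$ does not depend on $y$. Each $F_\gamma(A)$ depends only on the variables $y_s$ of its own ring, and the fields of different annuli have disjoint supports. Thus $W$ is a sum of functions $W_g$, one for each annulus. The normalized density $\nu_0\propto e^{-W}$ is accordingly a product $\prod_g\nu_g$.

The Hessian of $\beta H_A$ in $y$ lies between $-\beta Q$ and $\beta Q$. That of $\sum_\gamma F_\gamma$ is block diagonal, with blocks of size at most $m$ and entries bounded by $B$, so its norm is at most $mB$. Hence, for all $A^0$, $\phi$ and $y$,
$$
I\le\nabla^2W_g\le\Lambda_g\equiv2\beta Q_g+(1+2mB)I. \tag{17}
$$
Equation (9), together with $m^3B^2\le CN$, gives
$$
\operatorname{tr}\Lambda_g^2\le CN^2K+CNm^3B^2\le CN^2K. \tag{18}
$$

The lower bound in Eq. (17) allows us to replace $\nu$ by $\nu_0$. The Bakry-Émery theorem [12] states that if $\nu_0\propto e^{-W}$ with $\nabla^2W\ge I$, then every smooth probability density $\nu$ satisfies
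$$
\int\nu\ln\frac\nu{\nu_0}\le\frac12\int\nu\,\Big|\nabla\ln\frac\nu{\nu_0}\Big|^2 .
$$
Let $\mathsf P_0$, with expectation $\mathsf E_0$, be the law in which $(A^0,\phi)$ is distributed as under $\mathsf P$ but $y$ has conditional density $\nu_0$. The squared Hellinger distance $h^2=\int(\sqrt{\mathsf P}-\sqrt{\mathsf P_0})^2$ does not exceed the relative entropy. Averaging the last inequality over $(A^0,\phi)$ therefore yields
$$
h^2\le\tfrac12\sum_s\big[(\partial_s\Omega)^2\big]. \tag{19}
$$

The upper bound in Eq. (17) makes each $\nu_g$ smooth. Let $\Delta_g$ be the Laplacian in the variables of annulus $g$, so that $\Delta_g\nu_g=(|\nabla W_g|^2-\Delta_gW_g)\nu_g$. Integration by parts gives
$$
\int\frac{(\Delta_g\nu_g)^2}{\nu_g}=\int\nu_g\Big\{(\nabla W_g)^{\mathsf T}(\nabla^2W_g)\nabla W_g+\operatorname{tr}(\nabla^2W_g)^2\Big\}. \tag{20}
$$
There are no boundary terms, because $\nu_g$ has Gaussian tails and all derivatives of $W_g$ of order two or more are bounded.

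By Eq. (17), the second term in Eq. (20) is at most $\operatorname{tr}\Lambda_g^2$. For the first, another integration by parts gives the upper bound
$$
\int\nu_g\,(\nabla W_g)^{\mathsf T}\Lambda_g\nabla W_g=\int\nu_g\operatorname{tr}(\Lambda_g\nabla^2W_g)\le\operatorname{tr}\Lambda_g^2 .
$$
The Schwarz inequality and Eq. (18) then show that $\|\Delta_g\nu_g\|_1\le CN\sqrt K$. Since the heat semigroup contracts $L^1$,
$$
\big\|(1-e^{\tau\Delta_g})\nu_g\big\|_1\le\tau\|\Delta_g\nu_g\|_1\le\frac{C\ln(2K)}{\sqrt K}. \tag{21}
$$

We can now complete the proof. Set $v=e^{i(\phi_0-\phi_x)}\bar u(A)$, so that $\mathsf Ev=[f\bar u]$. At fixed $A^0$, the operator $P_g$ acts on functions of $y$ as the symmetric operator $e^{\tau\Delta_g}$. Using $|f|\le1$, the product form of $\nu_0$, and Eq. (21), we obtain
$$
|\mathsf E_0v|\le\sup_{A^0,\phi}\Big|\int\bar f\,\prod_g(1-e^{\tau\Delta_g})\nu_g\Big|
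\le\Big(\frac{C\ln(2K)}{\sqrt K}\Big)^K\le CR^{-c\ln\ln R}. \tag{22}
$$
On the other hand,
$$
|\mathsf P-\mathsf P_0|\le2\sqrt{\mathsf P}\,\big|\sqrt{\mathsf P}-\sqrt{\mathsf P_0}\big|+\big(\sqrt{\mathsf P}-\sqrt{\mathsf P_0}\big)^2 .
$$
Equation (15) therefore implies
$$
G/2\le|\mathsf Ev|\le|\mathsf E_0v|+2h\sqrt G+2^Kh^2 .
$$
Since $2h\sqrt G\le G/4+4h^2$, we arrive at
$$
G\le(16+2^{K+2})\,h^2+4|\mathsf E_0v| . \tag{23}
$$
Finally, $2^KM^2(\ln R)^6\le CK^82^{11K}\le CR^\epsilon$. Inserting Eqs. (14), (19) and (22) into Eq. (23) proves Eq. (4). $\square$

We turn to the consequences for the proposed glass phase. Suppose that at a given temperature the wall interaction has stiffness exponent at most $\theta$, in the sense that
$$
D(r,R)\le C\,R^{2\theta}(R/r)^\kappa\qquad(1\le r\le R\le L/2) \tag{24}
$$
for some $\kappa\ge0$, uniformly in $L$. The last factor allows the scaling function to grow as any power when the walls approach each other. Equation (4) then gives, for every $\epsilon>0$,
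$$
G(x)\le C|x|^{2\theta+\epsilon},\qquad\chi_G\le C\big(1+L^{2+2\theta+\epsilon}\big).
$$
Whether $\eta$ is defined by $G\sim|x|^{-\eta}$ or by $\chi_G\sim L^{2-\eta}$ with $\eta<2$, we conclude that
$$
\eta\ge-2\theta. \tag{25}
$$
If $\theta<-1$, the susceptibility stays bounded.

The values $\eta=0.30$ and $0.27$ of Ref. [5] thus require $\theta\ge-0.15$ and $\theta\ge-0.135$ at the corresponding temperatures. Conversely, walls as soft as those measured in Ref. [4] force $\eta\ge0.78$. The susceptibility could then grow no faster than $L^{1.22+\epsilon}$, compared with the reported $L^{1.70}$. More generally, a spin-wave phase with $\eta\to0$ as $T\to0$ is impossible if $\theta$ stays below any negative constant. No assumption about the excitations was made in Eq. (4), so attributing the softness of the walls to spin waves does not avoid these conclusions.

A second consequence needs no scaling hypothesis. Let $I_e=\sin(d\phi-A)_e$ be the bond current. Let $\Gamma(r)$ be the largest value of $[(\langle I_eI_{e'}\rangle-\langle I_e\rangle\langle I_{e'}\rangle)^2]$ among bonds at distance at least $r-1$. Because $n\cdot s$ is an integer, Eq. (6) implies $D(s,s')\le4[(\partial_s\partial_{s'}F)^2]$. For disjoint walls this derivative is $-\beta^2$ times the connected correlation of the total currents through them. Each wall has at most $CR$ bonds, so
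$$
G(x)\le C\,R^{4+\epsilon}\,\Gamma(R^{1-\epsilon})+C\,R^{-c\ln\ln R}. \tag{26}
$$
If the current correlations decay faster than any power, uniformly in $L$, then so does $G$, and $\chi_G$ is bounded. The phases therefore cannot become critical while the currents remain short ranged.

We close with what has not been shown. Equations (4) and (26) are unconditional, but we have not proved that $D$ decays, and so we have not proved $T_c=0$. The measured values of $\theta$ refer to walls that close around the sample. Applying them to the open walls of Eq. (24) at $T>0$ rests on the customary scaling assumption, which is not part of the theorem. What is established is that algebraic glass order with exponent $\eta$ requires the root-mean-square wall interaction to decay no faster than $R^{-\eta/2}$, up to arbitrarily small powers. Since $D$ is bounded by a connected correlation of currents, this requirement can be tested in an ordinary equilibrium simulation.
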